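\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setQ}{\mathbb{Q}}
\newcommand{\setZ}{\mathbb{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tc}{\widetilde{c}}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Splice-quotient singularities along an end curve}
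\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Braun's theorem that monomials in the
  coordinate functions generate each level of the divisorial filtration of
  a splice-quotient singularity. The proof restricts sections of a natural
  line bundle to one end curve. A cancellation of leading terms shows that
  every vanishing order on this curve is attained by a monomial section of
  the same bundle. Only the End Curve Condition is assumed, so the End
  Curve Theorem of Neumann and Wahl follows as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and applications}

Let $(X,o)$ be a normal complex surface singularity with rational homology
sphere link. Given a good resolution, the functions on the universal abelian
cover of $X$ are filtered by their vanishing orders along all the exceptional
curves. For the splice-quotient singularities of Neumann and Wahl
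\cite{NW05a}, the cover comes with coordinate functions, and the vanishing
orders of a monomial in them can be read off the resolution graph.

Braun \cite{Br} proved that monomials generate every level of this
filtration (Theorem~\ref{th:main} below). The case of the vanishing order
along a single node is due to Okuma \cite[Lemma~3.3]{Ok08}. N\'emethi
\cite{Ne12} used Braun's work to compute the Hilbert series of the filtration
and the cohomology of natural line bundles.

We give a simpler proof of the theorem. As in \cite{Br}, the only hypothesis
is the End Curve Condition. Hence the result also yields the End Curve
Theorem \cite{NW10}, according to which this condition characterizes
splice-quotients (Theorem~\ref{th:ect}).

\subsection{Method of proof}

Fix an end curve, cut out by a coordinate function $z$. We show that on this
curve any element of a level agrees with an element of the ideal generated by
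the monomials of that level. The difference is divisible by $z$, and the
quotient lies in a lower level. Finitely many such steps prove the theorem.

The core is Lemma~\ref{lem:main}, which produces a monomial with a prescribed
vanishing order on the curve. Among the sections with a given restriction to
the curve, we take one that vanishes as much as possible: first along the
adjacent exceptional curve, then at one point of the latter. Induction on
branches provides a monomial with the same leading term at that point. If
this monomial vanished on our curve, subtracting it would improve the
section. So it does not, and it is the monomial we want.

The proof in \cite{Br} is a simultaneous induction on two statements, over
the singularities defined by subgraphs. It needs that these singularities
inherit the End Curve Condition and the natural line bundles. It then filters
spaces of sections by a sequence of numerically effective twists, and it
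invokes a theorem of Laufer \cite{La} on products of sections to compare the
divisorial topology with the adic one. The present proof has a single
inductive statement on a single surface. It uses no auxiliary singularities,
no numerically effective cycles and no comparison of topologies on the
surface. Its one limiting argument is Krull's intersection theorem on a smooth
curve germ. The whole proof of the theorem is in Sections~\ref{sec:local},
\ref{sec:orders} and~\ref{sec:generation}.

\subsection{Acknowledgements to earlier work}

Restricting to an end curve and comparing vanishing orders there is the
strategy of Neumann and Wahl \cite{NW05b,NW10}. They determine the value
semigroup of the curve by comparing its delta invariant, computed from a
Milnor number, with an estimate for semigroups; see \cite{AMO} for recent work
on these semigroups. Lemma~\ref{lem:main} refines their description by keeping
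track of the line bundle, that is, of the orders along all exceptional curves.
Okuma \cite{Ok10} has another proof of the End Curve Theorem, based on
monomial cycles and ring theory. The proof of Lemma~\ref{lem:main} is new as
far as we know, though we could not compare it with the full text of
\cite{Ok10}.

The formulation by line bundles, with end curves as vertices of the graph,
follows \cite{Br}. So does the extension of divisors in
Lemma~\ref{lem:local}, which is one step of \cite[\S6]{Br} and is proved again
here. The deduction of the End Curve Theorem adapts
\cite[\S\S8.3--8.4]{Br}, whose last part goes back to Okuma
\cite[\S5]{Ok06}.

\section{Notation and setup}

\subsection{Resolutions}

Let $\pi\colon\tX\to X$ be a good resolution. Its exceptional curves $E_v$,
$v\in V$, are smooth and rational, and they form a tree. We treat $\tX$ as a
germ along $\pi^{-1}(o)$.

Let $L=\bigoplus_{v\in V}\setZ E_v$, with the intersection form $(-,-)$. The
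dual lattice $L'\subseteq L\otimes\setQ$ has the basis $E_v^*$, where
$(E_v^*,E_v)=-1$ and $(E_v^*,E_u)=0$ for $u\neq v$. Rational cycles are
ordered by their coefficients in the basis $E_v$. All coefficients of every
$E_v^*$ are positive. Put $H=L'/L$. A set of representatives of $H$ is
\[
  Q=\Bigl\{\,\sum q_vE_v\in L' \Bigm| 0\leq q_v<1\,\Bigr\}.
\]
For $l'\in L'$, let $\theta(l')$ be the character $e^{2\pi i(l',-)}$ of $H$.

\subsection{Natural line bundles and the divisorial filtration}

We recall the standard description of the universal abelian cover; see
\cite[\S3]{Ne03}, \cite[\S2.1 and Lemma~3.5]{Ok08}, or the summary in
\cite[\S2.2]{Ne12}.

The Chern class $c_1\colon\Pic(\tX)\to L'$ records the degrees of a line
bundle on the exceptional curves. It has a unique homomorphic section
$l'\mapsto\cO(l')$ extending the usual map on $L$. The bundles $\cO(l')$ are
called \emph{natural}. Thus natural bundles form a group, and each of them is
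determined by its degrees.

Let $(Y,o)\to(X,o)$ be the universal abelian cover, a normal germ with Galois
group $H$. Let $\tc\colon\tY\to\tX$ be its normalized pullback. The
\emph{divisorial filtration} consists of the ideals
\[
  \cF(l')=\{\,f\in\cO_{Y,o}\mid \divisor_{\tY}f\geq\tc^{\,*}l'\,\},
  \qquad l'\in L'.
\]
We do not require $l'\geq0$. The $\theta(l')$-eigenspace of $\cF(l')$ is
identified with $H^0(\cO(-l'))$ as an $\cO_{X,o}$-module. A section with
divisor $D$ corresponds to a function with divisor $\tc^{\,*}(D+l')$. The full
eigenspace decomposition is
\begin{equation}\label{eq:eigen}
  \cF(l')=\bigoplus_{q\in Q}H^0(\cO(-l'-q)).
\end{equation}

\subsection{End curves and monomials}\label{sec:ends}

\begin{definition}[End Curve Condition]\label{def:ecc}
  An \emph{end curve} is a smooth curve germ in $\tX$ that crosses
  $\pi^{-1}(o)$ transversally at a smooth point and whose line bundle is
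  natural. A finite family of disjoint end curves $E_w$, $w\in W$, satisfies
  the \emph{End Curve Condition} if each exceptional curve meets at least two
  other curves $E_i$, $i\in V\cup W$.
\end{definition}

Given such a family, let $\Gamma$ be the dual graph of all these curves. It is
a tree with vertex set $V\cup W$, and its leaves are exactly the elements
of $W$. A divisor is \emph{supported on} a subgraph if it is an integral
combination of the curves of that subgraph. Every divisor supported on
$\Gamma$ has a natural line bundle.

For $w\in W$ with neighbour $v$, put $E_w^*=E_v^*$, so that
$\cO(E_w)\cong\cO(-E_w^*)$. Choose any section $z_w$ of $\cO(-E_w^*)$ with
divisor $E_w$. It is called an \emph{end curve section}, and we view it in
$\cO_{Y,o}$. A monomial $z^\alpha=\prod_w z_w^{\alpha_w}$ has divisor
$\tc^{\,*}\sum_w\alpha_w(E_w+E_w^*)$, whence
\begin{equation}\label{eq:monomial}
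  z^\alpha\in\cF(l')\iff\sum_w\alpha_wE_w^*\geq l'.
\end{equation}
Let $\cI(l')\subseteq\cF(l')$ be the ideal generated by these monomials.

\begin{remark}\label{rem:monomial}
  A section $m$ of $\cO(-l')$ with divisor supported on $\Gamma$ lies in
  $\cI(l')$. Indeed, write its divisor as $\sum_w\alpha_wE_w+l$ with $l\in L$.
  Taking Chern classes gives $l+l'=\sum_w\alpha_wE_w^*$. So the functions $m$
  and $z^\alpha$ have the same divisor on $\tY$, and they differ by a unit.
\end{remark}

\section{Definition of splice-quotient singularities}\label{sec:splice}

We recall the construction of \cite[\S7]{NW05a}, in the form used in
\cite[\S3]{Br}. Start with an abstract tree $\Gamma$ with at least three
vertices. Let $W$ be its set of leaves, and let the remaining vertices
$v\in V$ carry self-intersection numbers making the intersection form negative
definite. These data determine $L$, $L'$, $H$ and the $E_i^*$. A \emph{node}
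is a vertex $v$ of degree $\delta_v\geq3$. The \emph{branches} of any vertex
$v$ are the components of $\Gamma\setminus v$.

Let $H$ act on the ring $\setC\{z\}$ of convergent power series in variables
$z_w$, $w\in W$, with character $\theta(E_w^*)$ on $z_w$. The
\emph{$v$-degree} of $z^\alpha$ is the coefficient of $E_v$ in
$\sum_w\alpha_wE_w^*$.

\begin{definition}[Monomial Condition]
  The tree satisfies the \emph{Monomial Condition} if for each branch $B$ of
  each node $v$ there are integers $\alpha_i\geq0$, $i\in B$, with
  \begin{equation}\label{eq:mc}
    \sum_{w\in B\cap W}\alpha_wE_w^*=E_v^*+\sum_{i\in B\cap V}\alpha_iE_i.
  \end{equation}
  The monomial $M_{v,B}=\prod_{w\in B\cap W}z_w^{\alpha_w}$ is then called
  \emph{admissible}.
\end{definition}

\begin{definition}[Splice diagram equations]
  A system of \emph{splice diagram equations} has, for each node $v$, the
  equations
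  \[
    \sum_B a_{v,j,B}M_{v,B}+H_{v,j}=0,\qquad j=1,\dotsc,\delta_v-2.
  \]
  Here $B$ runs over the branches of $v$, and no maximal minor of
  $(a_{v,j,B})_{j,B}$ vanishes. Each $H_{v,j}$ lies in the
  $\theta(E_v^*)$-eigenspace of $\setC\{z\}$, and its monomials have greater
  $v$-degree than the $M_{v,B}$. The quotient by $H$ of the germ defined by
  such a system is a \emph{splice-quotient singularity}.
\end{definition}

\begin{theorem}[{\cite[Theorems 2.6 and 7.2]{NW05a}}]\label{th:nw}
  Splice diagram equations define a normal complete intersection surface
  germ. This germ is the universal abelian cover of its quotient by $H$. The
  quotient has a good resolution and end curves with dual graph $\Gamma$, for
  which the coordinates $z_w$ are end curve sections.
\end{theorem}

\begin{remark}
  Theorem~7.2 of \cite{NW05a} is stated for quasi-minimal resolution graphs
  with one end curve at each end; we use it in the generality of
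  \cite[\S3.2]{Br}. It supplies the resolution to which the divisorial
  filtration of a splice-quotient refers. It plays no part in our proof that
  the End Curve Condition implies generation by monomials.
\end{remark}

\section{Main results}

\begin{theorem}[Braun \cite{Br}]\label{th:main}
  Let $(X,o)$ be a normal surface singularity with rational homology sphere
  link. Fix a good resolution, end curves satisfying the End Curve Condition,
  and end curve sections $z_w$ for them. Then for every $l'\in L'$:
  \begin{enumerate}
  \item\label{it:ideal} the ideal $\cF(l')$ is generated by the monomials in
    the $z_w$ that it contains;
  \item\label{it:series} each element of $\cF(l')$ is given by a convergent
    power series in the $z_w$, all of whose monomials lie in $\cF(l')$.
  \end{enumerate}
  In particular, this holds for every splice-quotient singularity and its
  defining coordinate functions.
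\end{theorem}

\begin{theorem}[End Curve Theorem \cite{NW10}]\label{th:ect}
  Under the same hypotheses, $\Gamma$ satisfies the Monomial Condition. The
  homomorphism $\psi\colon\setC\{z\}\to\cO_{Y,o}$ given by the chosen end curve
  sections is onto, and its kernel is generated by a system of splice diagram
  equations. Thus $(X,o)$ is a splice-quotient with these coordinates.
\end{theorem}

We keep these hypotheses from now on. Both theorems are proved in
Section~\ref{sec:proofs}.

\section{Sections with prescribed divisor}\label{sec:local}

We say that a divisor $A$ \emph{matches} a line bundle $\cL$ on a subgraph $T$
of $\Gamma$ if
\[
  (A,E_i)=\deg\cL|_{E_i}\qquad\text{for all }i\in T\cap V.
\]

\begin{lemma}[{cf.\ \cite[\S6]{Br}}]\label{lem:local}
  Let $T\subseteq V$ be non-empty and connected. Let $A$ be a divisor
  supported on $\Gamma$ that matches a natural line bundle $\cL$ on $T$. Then
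  $\cL$ has a meromorphic section whose divisor equals $A$ in a neighbourhood
  of $\bigcup_{i\in T}E_i$.
\end{lemma}

\begin{proof}
  Go through the vertices $i\in V\setminus T$ in order of increasing distance
  from $T$. Since $\Gamma$ is a tree and $i$ is not a leaf, $i$ has a
  neighbour $i'$ farther from $T$. Add to $A$ the multiple of $E_{i'}$ that
  makes $(A,E_i)=\deg\cL|_{E_i}$. The curve $E_{i'}$ is disjoint from the
  curves of $T$ and from those treated before $E_i$. So the final divisor
  equals the original one near the curves of $T$, and it matches $\cL$ on all
  of $\Gamma$. Its line bundle is natural, hence isomorphic to $\cL$.
\end{proof}

\section{Vanishing orders on a curve}\label{sec:orders}

Let $u$ be any vertex of $\Gamma$, possibly a leaf, and let $B$ be a branch
of $u$. Let $v$ be the neighbour of $u$ in $B$, and let $p$ be the point
$E_u\cap E_v$. By a \emph{section near $B$} we mean a holomorphic section on
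some neighbourhood of $\{p\}\cup\bigcup_{i\in B\cap V}E_i$.

\begin{lemma}[Main Lemma]\label{lem:main}
  Let $s$ be a section near $B$ of a natural line bundle $\cL$, and suppose
  that $s|_{E_u}$ has finite order $a$ at $p$. Then there is an effective
  divisor $A$ supported on $B$ that matches $\cL$ on $B$ and has coefficient
  $a$ at $E_v$.
\end{lemma}

\begin{proof}
  We use induction on the number of vertices of $B$. If $v$ is a leaf of
  $\Gamma$, take $A=aE_v$. Otherwise $E_v$ is exceptional. Let
  $B_1,\dotsc,B_r$ be the branches of $v$ not containing $u$, and let their
  curves meet $E_v$ at $p_1,\dotsc,p_r$, respectively. Here $r\geq1$.

  \emph{Choice of the section.}
  Let $b$ be the vanishing order of $s$ along $E_v$. View $s$ as a section of
  $\cL(-bE_v)$, and let $\bar s\neq0$ be its restriction to $E_v$. Let $a_j$
  be the order of $\bar s$ at $p_j$. We have
  \[
    0\leq b\leq a,\qquad 0\leq a_1\leq\deg\cL(-bE_v)|_{E_v},
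  \]
  so only finitely many pairs $(b,a_1)$ are possible. We may therefore assume
  that $(b,a_1)$ is lexicographically maximal among all sections of $\cL$ near
  $B$ whose restriction to $E_u$ has order $a$ at $p$.

  \emph{Construction of the divisor.}
  Apply the induction hypothesis to the branch $B_j$ of $v$ and the section
  $s$ of $\cL(-bE_v)$. It gives an effective divisor $A_j$ supported on $B_j$
  that matches $\cL(-bE_v)$ on $B_j$ and has $(A_j,E_v)=a_j$. Put
  \[
    A=bE_v+\sum_jA_j,\qquad k=\deg\cL(-bE_v)|_{E_v}-\sum_ja_j.
  \]
  The integer $k\geq0$ counts the zeros of $\bar s$ outside
  $\{p_1,\dotsc,p_r\}$. The effective divisor $A+kE_u$ matches $\cL$ on each
  $B_j$ by the choice of $A_j$, and at $v$ by the choice of $k$. By
  Lemma~\ref{lem:local} with $T=B\cap V$, it is the divisor of a section $m$
  of $\cL$ near $B$.

  \emph{Cancellation.}
  Suppose that $k>0$. Then $m$ vanishes on $E_u$, so $s-\lambda m$ has the
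  same restriction to $E_u$ as $s$ for every $\lambda\in\setC$. Like $s$, the
  section $m$ has order $b$ along $E_v$, and $\bar m$ has order $a_1$ at
  $p_1$. Choose $\lambda$ so that the leading terms of $\bar s$ and
  $\lambda\bar m$ at $p_1$ agree. If $\bar s=\lambda\bar m$, then
  $s-\lambda m$ has a larger $b$. If not, it has the same $b$ and a larger
  $a_1$. Both cases contradict maximality.

  Hence $k=0$. Thus $A$ itself matches $\cL$ on $B$. Moreover
  $\bar s(p)\neq0$, which means that $a=b$, the coefficient of $E_v$ in $A$.
\end{proof}

\begin{example}
  The cancellation is already visible on the blowup of $\setC^2$ at the
  origin. Take the strict transforms of the axes as end curves, with $E_u$
  over $\{x=0\}$. The function $s=x+y^2$ has $a=2$, $b=1$ and $k=1$. The
  construction gives $m=x$. The improved function $s-m=y^2$ has $b=a=2$ and
  $k=0$.
\end{example}

\section{Proofs of the main results}\label{sec:proofs}

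\subsection{Monomials generate the filtration}\label{sec:generation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Fix a leaf $w$ and a coordinate $t$ on $E_w$ centred at its point on the
  exceptional divisor. Let $l'\in L'$ and $\cL=\cO(-l')$. After trivializing
  $\cL$ on $E_w$, restriction is an $\cO_{X,o}$-linear map
  \[
    \rho\colon H^0(\cL)\longrightarrow\setC\{t\}.
  \]
  Let $N$ be the image of the submodule $H^0(\cL)\cap\cI(l')$. We claim that
  $N$ is the whole image of $\rho$.

  Let $\rho(s)\neq0$. Apply Lemma~\ref{lem:main} with $u=w$ and
  $B=\Gamma\setminus w$. The resulting divisor matches $\cL$ on all
  exceptional curves, so it is the divisor of a global section $m$ of $\cL$.
  Then $\rho(m)$ has the same order as $\rho(s)$, and $\rho(m)\in N$ by
  Remark~\ref{rem:monomial}. Subtracting a constant multiple of $m$ from $s$
  raises the order. Repeating this, we find that
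  $\rho(s)\in N+t^n\setC\{t\}$ for every $n$. The map of germs $E_w\to X$ is
  finite, so $\setC\{t\}$ is a finite $\cO_{X,o}$-module and
  $\fm_{X,o}\setC\{t\}=t^e\setC\{t\}$ for some $e\geq1$. Krull's intersection
  theorem for the module $\setC\{t\}/N$ now gives $\rho(s)\in N$, as claimed.

  A section in the kernel of $\rho$ vanishes on $E_w$, so it lies in
  $z_w\cF(l'-E_w^*)$. Therefore
  \[
    H^0(\cO(-l'))\subseteq\cI(l')+z_w\cF(l'-E_w^*).
  \]
  Apply this to $l'+q$ for each $q\in Q$. Since $q\geq0$, the decomposition
  \eqref{eq:eigen} yields
  \[
    \cF(l')\subseteq\cI(l')+z_w\cF(l'-E_w^*)\qquad\text{for all }l'\in L'.
  \]
  As $z_w\cI(l'-E_w^*)\subseteq\cI(l')$, iteration gives
  $\cF(l')\subseteq\cI(l')+z_w^n\cO_{Y,o}$ for every $n$. For large $n$ we
  have $nE_w^*\geq l'$, so $z_w^n\in\cI(l')$. Hence $\cF(l')=\cI(l')$, which
  is \eqref{it:ideal}.

  By \eqref{eq:eigen} for $l'=0$, the ring $\cO_{Y,o}$ is the sum of $\setC$,
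  the level $\cF(\sum_{v\in V}E_v)\supseteq\fm_{X,o}$, and the levels $\cF(q)$
  with $0\neq q\in Q$. By \eqref{it:ideal}, these levels are generated by
  non-constant monomials. So the $z_w$ generate the maximal ideal of the
  analytic algebra $\cO_{Y,o}$, and $\psi\colon\setC\{z\}\to\cO_{Y,o}$ is
  onto. Every element of $\cF(l')$ is thus a finite sum
  $\sum z^\alpha\psi(g_\alpha)$ with $z^\alpha\in\cF(l')$, which proves
  \eqref{it:series}. Splice-quotients satisfy the hypotheses by
  Theorem~\ref{th:nw}.
\end{proof}

\subsection{Existence of admissible monomials}

The Monomial Condition is the case $\cL=\cO$, $a=1$ of the Main Lemma.

\begin{proposition}\label{prop:mc}
  For every branch $B$ of a node $u$, there is an effective divisor supported
  on $B$ with Chern class $-E_u^*$. Equivalently, $\Gamma$ satisfies the
  Monomial Condition.
\end{proposition}

\begin{proof}
  Choose distinct neighbours $u'$, $u''$ of $u$ outside $B$. The divisor
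  $E_{u'}-E_{u''}$ matches the trivial bundle on $T=(B\cap V)\cup\{u\}$. By
  Lemma~\ref{lem:local}, near the curves of $T$ it is the divisor of a
  meromorphic function $h$. This function is holomorphic near $B$. On $E_u$
  it has just one pole, which is simple, so it maps $E_u$ isomorphically onto
  $\mathbb{P}^1$. Hence the restriction of $h-h(p)$ to $E_u$ has order $1$ at
  the point $p$ where $B$ is attached.

  Lemma~\ref{lem:main} gives an effective divisor
  $A=\sum_{i\in B}\alpha_iE_i$ with $(A,E_u)=1$ and $(A,E_i)=0$ for
  $i\in B\cap V$. The other exceptional curves do not meet $A$. So
  $c_1(\cO(A))=-E_u^*$, which is equation \eqref{eq:mc} for the node $u$.
\end{proof}

\subsection{Proof of the End Curve Theorem}

The remaining argument is that of \cite[\S5]{Ok06} and \cite[\S8.4]{Br}.

\begin{proof}[Proof of Theorem~\ref{th:ect}]
  We have shown that the Monomial Condition holds and that the equivariant map
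  $\psi$ is onto. Fix a node $v$. An admissible monomial $M_{v,B}$ is a
  section of $\cO(-E_v^*)$ with divisor supported on $B$. This bundle has
  degree $1$ on $E_v\cong\mathbb{P}^1$. The restrictions of the $\delta_v$
  sections $M_{v,B}$ to $E_v$ vanish at distinct points, so they are pairwise
  independent vectors in a $2$-dimensional space. Let the $\delta_v-2$ rows of
  $(a_{v,j,B})$ be a basis of the linear relations among them. No maximal
  minor vanishes, because no non-zero relation involves only two of the
  vectors.

  Each section $\sum_Ba_{v,j,B}M_{v,B}$ vanishes on $E_v$, so it lies in
  $\cF(E_v^*+E_v)$. By Theorem~\ref{th:main}\eqref{it:series} and
  \eqref{eq:monomial}, it equals $-\psi(H_{v,j})$ for a series $H_{v,j}$ whose
  monomials have greater $v$-degree than the $M_{v,B}$. We may replace
  $H_{v,j}$ by its component in the $\theta(E_v^*)$-eigenspace. Thus
  $\ker\psi$ contains a system of splice diagram equations. By
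  Theorem~\ref{th:nw}, they generate a prime ideal of dimension $2$. Since
  $\ker\psi$ is also prime of dimension $2$, the two ideals coincide.
\end{proof}

\end{document}
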